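# Fault-tolerant measurement-based quantum computation with optomechanical cluster states at any squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mechanical cluster states containing cubic phase nodes can be prepared by engineered dissipation and processed by Gaussian measurements. Finite squeezing and thermal noise, however, add an error at every computational step. Here we prove that an optomechanical array hosting such states has a fault-tolerance threshold. For every node squeezing, including none, and every non-zero cubicity, there are bounded-degree clusters on which local quadrature measurements simulate any quantum circuit with polylogarithmic overhead. Within the standard effective master equation, it suffices that the cooperativity exceed a constant independent of the computation. No grid-state ancilla, non-Gaussian measurement or post-selection is needed. Encoded qubits are created inside the cluster by the measurements, while dissipation protects the nodes that wait to be measured. The constants are not optimised and lie far beyond present experiments.

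## I. Introduction

In measurement-based quantum computation (MBQC), a program is run by measuring the nodes of an entangled state one at a time [1]. With continuous variables (CVs), homodyne measurements on a Gaussian cluster generate the Gaussian gates, and cubic phase nodes complete a universal set [2]. These gates are exact only at infinite squeezing. At finite squeezing the errors accumulate, and Gaussian means cannot remove them [3].

The established remedy is to supply the cluster with Gottesman–Kitaev–Preskill (GKP) states [4]. Menicucci showed that 20.5 dB of squeezing then suffices for fault tolerance [5], and later architectures lowered this figure considerably [6]. Matsuura, Menicucci and Yamasaki proved a threshold theorem for general Markovian noise [7]. These results take good GKP states as an input. Such states can be built from cubic *gates*, by post-selection [8] or by numerically assessed decompositions [9]. A rigorous deterministic synthesis from Kerr gates has also appeared [10].

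Houhou, Moore, Bose and Ferraro proposed a platform in which the non-Gaussian cluster itself is available unconditionally [11]. Linear and quadratic optomechanical couplings cool $N$ oscillators into the cluster in $N$ consecutive steps, and the cavity output provides the measurements. They studied thermal noise numerically for two nodes and left fault tolerance as an outlook. Later work treated two-mode non-Gaussian steady states and multimode Gaussian ones [12]. To our knowledge, it has remained open whether finitely squeezed cubic-phase clusters support arbitrarily long computations at a fixed noise level.

Here we show that they do, whatever the squeezing and however weak the cubicity of the nodes. The price is a large but constant connectivity, and a fixed number of cavity modes per oscillator in place of one shared cavity.

The proof builds on several known ideas. Sokolov observed that measuring a cubic phase ancilla produces a cat state [13]. Weigand and Terhal bred grid states from cats without post-selection by viewing breeding as phase estimation [14], and Baragiola *et al.* obtained random magic states from grid states by Gaussian means [15]. We also use the stabiliser subsystem decomposition [16], as in Ref. [7], and the translation of fault-tolerant circuits into graph states [17]. For qubits, MBQC on a cluster in contact with a cold bath was studied in Ref. [18].

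Section II fixes the notation, and Sec. III gives the model and the theorem. Section IV turns a cubic phase node into a modular position measurement, which Sec. V uses to create encoded qubits. Section VI completes the proof, Sec. VII discusses the requirements and Sec. VIII concludes. The appendices contain the estimates for the cubic node (A), the noise analysis (B) and the qubit-level pattern (C).

## II. Measurement-based quantum computation with encoded CVs

We set $[q,p]=i$ and $g_\sigma(q)=(\pi\sigma^2)^{-1/4}e^{-q^2/2\sigma^2}$. For a graph with adjacency matrix $A$, whose entries are 0 or 1, the non-Gaussian cluster of Ref. [11] is

$$
|\gamma,s,A\rangle=E(A)\bigotimes_{j=1}^N|\psi_j\rangle,\qquad E(A)=e^{\frac i2q^\top Aq},\qquad \psi_j(q)=e^{i\gamma_jq^3}g_s(q). \tag{1}
$$

All nodes have the same squeezing $s$, and $\gamma_j\in\{0,\gamma\}$. A global parity transformation reverses the sign of $\gamma$, so the proofs assume $\gamma>0$. Four notions will be used throughout.

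*Blocks.* A block is a set of $n$ mutually non-adjacent Gaussian nodes with identical neighbours. Its collective mode is $x=\sum_iq_i$, $P=n^{-1}\sum_ip_i$. A product of identical Gaussians is invariant under orthogonal transformations. Hence this mode starts in the state $g_{s\sqrt n}$, uncorrelated with the relative modes, and $E(A)$ involves the block only through $x$.

Measuring $p_i+n\lambda q_i$ on every node and averaging the results measures $P+\lambda x$. Measuring every $q_i$ gives $x$. A block therefore acts as a single node whose width can be made as large as we wish.

*Byproducts.* A byproduct is a known unitary $e^{i(c_2x^2+c_1x)}e^{-icP}$. Up to phases, byproducts form a group. Moving one through an edge only adds a byproduct $e^{icx'}$ on the neighbour. They need not be undone physically, since they merely change $\lambda$ and shift the outcomes of later measurements. Measuring $x$ deletes a block from the graph and leaves byproducts on its neighbours.

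*Encoded qubits.* Let $u_x,u_p\in[-\sqrt\pi/2,\sqrt\pi/2)$ be the remainders of $x$ and $P$ modulo $\sqrt\pi$, and define

$$
Z=e^{i\sqrt\pi(x-u_x)},\qquad X=e^{i\sqrt\pi(P-u_p)},\qquad Y=iXZ. \tag{2}
$$

The remainders commute with each other and with these three operators, which obey the Pauli algebra. The mode thus factorises exactly into a qubit and a space of functions of $(u_x,u_p)$ [16].

*Gadgets.* A gadget is a finite cluster with a distinguished block, its *centre*, together with a rule for measuring quadratures of all its other nodes. It leaves the centre in an outcome-dependent state $\varrho$, up to a byproduct. Its *error* with respect to a qubit state $|t\rangle$ is

$$
1-\mathbb E\,\mathrm{tr}(\Pi_t\varrho),\qquad \Pi_t=|t\rangle\langle t|\otimes\mathbf 1\big[\,|u_x|,|u_p|<\sqrt\pi/10\,\big]. \tag{3}
$$

The average runs over *all* outcomes. We need the two targets $|+\rangle$ and $|T\rangle=(|0\rangle+e^{i\pi/4}|1\rangle)/\sqrt2$.

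## III. Optomechanics implementation

The state (1) is the vacuum of the bosonic modes

$$
d_j=\frac1{\sqrt2}\Big[\frac{q_j}{s}+is\Big(p_j-3\gamma_jq_j^2-\sum_kA_{jk}q_k\Big)\Big]. \tag{4}
$$

Multi-tone driving of a cavity mode $a$ realises the Hamiltonian $\beta(a^\dagger d_j+ad_j^\dagger)$ [11]. If the cavity has decay rate $\kappa$ and is adiabatically eliminated, this gives the dissipator $\kappa_c\mathcal D[d_j]$. Here $\kappa_c=4\beta^2/\kappa$ and $\mathcal D[f]\rho=f\rho f^\dagger-\frac12\{f^\dagger f,\rho\}$. We work at this level of description, which Ref. [11] also uses in its noise analysis.

We give each oscillator three cavity modes. The first cools $d_j$. The second is weakly driven on the blue sideband so as to cancel the mechanical friction. With damping rates $\Gamma_j$, bath occupations $\bar n_j$ and $b_j=(q_j+ip_j)/\sqrt2$, the dynamics is

$$
\dot\rho=\sum_j\Big\{\kappa_j(t)\mathcal D[d_j]+\Gamma_j(\bar n_j+1)\mathcal D[b_j]+\Gamma_j\bar n_j\mathcal D[b_j^\dagger]+\Gamma_j\mathcal D[b_j^\dagger]\Big\}\rho , \tag{5}
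$$

where $\kappa_j(t)\in\{0,\kappa_c\}$. The middle terms describe the thermal bath, and the last term is the compensating drive.

The third mode reads out a quadrature $Q_\phi=q\cos\phi+p\sin\phi$ through a non-demolition coupling [11,19]. It adds the term $\mu\mathcal D[Q_\phi]$ to Eq. (5). At detection efficiency $\eta$, its output current is $Q_\phi$ plus white noise of strength $1/(4\eta\mu)$. The outcome of a measurement is the average of this current over a round of duration $\tau$.

The heating rate and the cooperativity of the array are

$$
h=\max_j\Gamma_j(\bar n_j+1),\qquad \mathcal C=\frac{\min(\kappa_c,\eta\mu)}{h}. \tag{6}
$$

The oscillators start in thermal states of bounded occupation, and all the $d_j$ are cooled simultaneously. The nodes are then measured according to a fixed schedule. The cooling of $d_j$ stays on until the read-out of $j$, or of one of its neighbours, begins. As usual in threshold theorems, classical processing is taken to be fast and reliable.

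**Theorem.** *Fix any $s>0$ and $\gamma\neq0$. There are finite constants $D$ and $\mathcal C_*$, depending only on $s$ and $\gamma$, with the following property. For every qubit circuit with $W$ locations and every $\delta>0$, one can efficiently construct*

- *a cluster (1) of degree at most $D$ with $O(W\,\mathrm{polylog}(W/\delta))$ nodes, and*
- *a measurement schedule with an adaptive rule for the phases $\phi$,*

*such that, whenever $\mathcal C\ge\mathcal C_*$, the protocol samples the output of the circuit to within total variation distance $\delta$. No run is discarded. The initial cooling time and the round duration do not depend on $W$ or $\delta$.*

For $\gamma=0$ the whole process is Gaussian and can be simulated classically [20]. The theorem therefore covers every pair $(s,\gamma)$ for which universality can be expected.

## IV. The cubic phase state as a modular measurement

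Attach to a block with coordinate $x$ a *leg*. This consists of a block of width $\sigma$, the *relay*, followed by one cubic phase node, the *leaf*:

$$
\text{block}\;-\;\text{relay}\;-\;\text{leaf}.
$$

We first measure the momentum of the leaf. The outcome $y$ multiplies the relay wavefunction $g_\sigma(q)$ by $\hat\psi(y-q)$, where $\hat\psi$ is the Fourier transform of $\psi=e^{i\gamma q^3}g_s$. Put $\ell=1/(6\gamma s^2)$. Using $q+i\ell$ as the variable in the Fourier integral removes the quadratic term and leaves the standard contour integral for the Airy function:

$$
\hat\psi(y)\propto e^{-\ell y}\,\mathrm{Ai}\!\left(\frac{3\gamma\ell^2-y}{(3\gamma)^{1/3}}\right). \tag{7}
$$

The exponential in Eq. (7) only translates the Gaussian envelope of the relay, by $\ell\sigma^2$. Weak squeezing thus makes the oscillating tail of the Airy function rare, but does not reduce its contrast. This is why the theorem needs no lower bound on $s$ or $|\gamma|$.

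Define $k$ by

$$
3\gamma k^2=y-3\gamma\ell^2-\ell\sigma^2, \tag{8}
$$

and call the leg *usable* if $k$ is real and at least a cut-off $K$. This happens with a probability $p_{\rm use}$ that does not depend on $x$. We have $p_{\rm use}>0$ because $\mathrm{Ai}$ vanishes on no interval. A leg that is unusable, or not needed, is deleted by measuring the position of its relay.

On a usable leg the relay is close to the cat state $\sqrt2\,g_\sigma(r)\cos(kr+\theta)$, where $r=q-\ell\sigma^2$ and $\theta$ is known. The frequency $k$ is random, but the second measurement converts it into a chosen frequency $\omega\in\{\sqrt\pi,\sqrt\pi/2\}$. We measure $p+\lambda r$ on the relay with $\lambda=k/\omega$, write the outcome as $\lambda z$, and record $\Theta=kz+\theta \bmod 2\pi$.

Up to a byproduct, the leg then approximates the measurement with Kraus operators

$$
J_\Theta(x)=\pi^{-1/2}\cos(\Theta-\omega x),\qquad \Theta\in[0,2\pi). \tag{9}
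$$

To quantify this, note that both measurements are diagonal in $x$. Each assigns to every $x$ a unit vector of outcome amplitudes. Appendix A shows that, for $K\ge1$ and $1\le\sigma^2\le\gamma K$, these vectors differ in norm by

$$
O\!\left(\frac{\sigma^2}{\gamma K}+\frac{1+|x|/K}{\sigma}\right). \tag{10}
$$

The implied constant is absolute, and the bound holds uniformly over usable outcomes $y$.

## V. Non-Gaussian cluster states that produce a qubit

We now construct gadgets of arbitrarily small error for both targets. We first treat the legs as ideal, in the sense of Eq. (9). Distances refer to the joint vector of the modes and the outcome records.

### A. The state $|+\rangle$

Take a centre of width $L$ and an even number $m$ of legs with $\omega=\sqrt\pi$. The joint vector is

$$
\Psi(x,\Theta)=g_L(x)\prod_{i=1}^m\pi^{-1/2}\cos(\Theta_i-\sqrt\pi x). \tag{11}
$$

The product has period $\sqrt\pi$ in $x$, and at each $x$ it has unit norm in $\Theta$. Therefore

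$$
\|(e^{i\sqrt\pi P}-1)\Psi\|^2=\|(e^{i\sqrt\pi P}-1)g_L\|^2\le\frac{\pi}{2L^2}. \tag{12}
$$

Given $x$, the $\Theta_i$ are independent, with $\mathbb E\,e^{2i\Theta_i}=\frac12e^{2i\sqrt\pi x}$. The estimator $F=\frac2m\sum_ie^{2i\Theta_i}$ thus has mean $e^{2i\sqrt\pi x}$ and variance $3/m$. Define $c\in[0,\sqrt\pi)$ by $e^{2i\sqrt\pi c}=F/|F|$. Normalising $F$ at most doubles its distance from any point of the unit circle, so

$$
\mathbb E\,|e^{2i\sqrt\pi(x-c)}-1|^2\le12/m .
$$

We treat the translation by $c$ as a byproduct and remove it, which leaves Eq. (12) unchanged. Since $|e^{2i\sqrt\pi u_x}-1|\ge4|u_x|/\sqrt\pi$, we obtain

$$
\|u_x\Psi\|^2\le\frac{3\pi}{4m}. \tag{13}
$$

The operators $u_x$ and $e^{i\sqrt\pi P}=Xe^{i\sqrt\pi u_p}$ commute. By Markov's inequality, $\Psi$ is within $O(m^{-1/2}+L^{-1})$ of a unit vector whose qubit is exactly $|+\rangle$ and whose remainders are smaller than $\sqrt\pi/20$ in modulus.

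### B. The state $|T\rangle$

Add one more leg, with $\omega=\sqrt\pi/2$ and outcome $\Theta_0$. After the translation by $c$, and up to a phase and the byproduct $e^{-i\sqrt\pi x/2}$, its Kraus operator is

$$
\frac{1+e^{i\varphi}Ze^{i\sqrt\pi u_x}}{2\sqrt\pi},\qquad \varphi=\sqrt\pi c-2\Theta_0. \tag{14}
$$

By Eq. (13), dropping the factor $e^{i\sqrt\pi u_x}$ changes the joint vector by $O(m^{-1/2})$. The remaining operator turns $|+\rangle$ into $(|+\rangle+e^{i\varphi}|-\rangle)/\sqrt2$, with $\varphi$ known and uniformly distributed. We call a block prepared in this way a *candidate*.

Join $M$ candidates to a centre prepared as in Sec. V A. Select the candidate whose $\varphi$ is closest to $\pi/4$, and delete the others. The mean square distance of the selected angle from $\pi/4$ is $2\pi^2/[(M+1)(M+2)]$.

The surviving edge maps $P\mapsto P+x'$ and $P'\mapsto P'+x$. When all four remainders are below $\sqrt\pi/20$, it maps $u_p\mapsto u_p+u_x'$ and $X\mapsto XZ'$, and likewise for the primed mode. It leaves the position remainders and $Z,Z'$ unchanged. It therefore acts as a controlled-$Z$ on the qubits and keeps the remainders below $\sqrt\pi/10$.

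We measure $P'$ on the selected candidate and retain only the value of $X'$. This is one-bit teleportation. It leaves the centre in $(|0\rangle+e^{i\varphi}|1\rangle)/\sqrt2$, up to a known $X$, which the byproduct $e^{-i\sqrt\pi P}$ accounts for. The mean infidelity with $|T\rangle$ is $O(M^{-2})$.

### C. Total error

Equip the centre and each candidate with $\lceil2(m+1)/p_{\rm use}\rceil$ legs. By Chebyshev's inequality, the probability that any of them has fewer than $m+1$ usable legs is at most $2(M+1)/(m+1)$. In that event we measure the remaining nodes of the gadget arbitrarily, continue the computation, and count the result as an error.

Otherwise $O(Mm)$ legs are used. All are diagonal in position, so at fixed positions their errors (10) add. The positions are distributed as $g_L^2$. Collecting all contributions, the error $\varepsilon$ of either gadget obeys

$$
\sqrt\varepsilon=O\!\left(\frac1M+\frac M{\sqrt m}+\frac ML+Mm\Big[\frac{\sigma^2}{\gamma K}+\frac{1+L/K}{\sigma}\Big]\right). \tag{15}
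$$

Choose $M$ large, then $m$ and $L$, then $\sigma$, and finally $K$. This makes $\varepsilon$ as small as desired. Thus, *for every $s$, $\gamma\ne0$ and $\varepsilon>0$, there are finite gadgets for $|+\rangle$ and $|T\rangle$ with error at most $\varepsilon$*. They take three rounds of measurement: leaves, relays and candidates.

## VI. Local Gaussian measurements and the threshold

We use the qubit threshold theorem in the following form, derived in Appendix C.

**(Q)** There is a constant $p_*>0$ such that any circuit with $W$ locations can be run on a qubit graph $\mathcal G$ of degree at most three, with $O(W\,\mathrm{polylog}(W/\delta))$ vertices. The vertices are prepared in $|+\rangle$ or $|T\rangle$, joined by controlled-$Z$ gates, and measured adaptively in $X$ or $Y$. They are measured in fixed rounds, with neighbours at most one round apart. The output is correct to within $\delta$ if the random set of *bad* vertices contains each given set $S$ with probability at most $p_*^{|S|}$. The outcome of a bad vertex may be flipped adversarially, and a bad $|T\rangle$ vertex may start in any state.

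*The cluster.* Set $\varepsilon=p_*^{46}/16$. Replace every vertex of $\mathcal G$ by a gadget of error at most $\varepsilon$, and join the centres of adjacent vertices. The largest gadget size $N_g$ and the degree $D$ depend only on $s$ and $\gamma$.

If a centre is measured in round $t$, we measure the leaves, relays and candidates of its gadget in rounds $t-4$, $t-3$ and $t-2$. All byproducts are then known in time, and adjacent nodes are measured at most three rounds apart.

For such a schedule, Appendix B proves the following statement. Let

$$
B=\frac1{2s^2}+\frac{(1+D)s^2}{2}+3\gamma s+36\gamma^2s^4 , \tag{16}
$$

and suppose $\mathcal C\ge2B$.

**(N)** The outcomes of the noisy protocol are distributed exactly as those of ideal measurements on $E(A)\big[\bigotimes_j\rho_j(\xi)\big]E(A)^\dagger$, where $\xi$ is a classical random variable. The states $\rho_j(\xi)$ on sets of nodes at mutual distance at least three are independent, and

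$$
\mathbb E\big[1-\langle\psi_j|\rho_j(\xi)|\psi_j\rangle\big]\le\zeta\equiv\exp\!\Big[B\Big(\frac3{\mathcal C}+\sqrt{\frac7{\mathcal C}}\Big)\Big]-1. \tag{17}
$$

*Noisy gadgets.* The error (3) is the expectation of an operator $0\le\mathcal F\le1$ on the input nodes of a gadget. Split any unit vector $\Phi$ into its component along the ideal input and an orthogonal part $\Phi_\perp$. The triangle inequality gives $\langle\Phi|\mathcal F|\Phi\rangle\le2\varepsilon+2\|\Phi_\perp\|^2$. By linearity and a union bound, the mean error of a noisy gadget is at most $2\varepsilon+2N_g\zeta$.

We choose $\mathcal C_*\ge2B$ so that $N_g\zeta\le\varepsilon$ for all $\mathcal C\ge\mathcal C_*$. The mean error is then at most $4\varepsilon$.

*Reduction to qubits.* The measurements inside a gadget commute with the edges between centres and do not depend on the computation. We may therefore condition on their outcomes, and on $\xi$, from the start. With byproducts removed, the centres are then in a product state acted on by $E(\mathcal G)$.

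To measure $X$ or $Y$ at vertex $v$, we measure $P_v-e_vx_v$ with $e_v=0$ or $1$, respectively. From the outcome $o$ we keep only the sign of $\cos(\sqrt\pi\,o)$. Conjugating the measured quadrature through $E(\mathcal G)$ gives $O_v=P_v-e_vx_v+\sum_{w\sim v}x_w$. Equation (2) and the Weyl relation yield

$$
\cos(\sqrt\pi\,O_v)=\Big(\Sigma_v\prod_{w\sim v}Z_w\Big)\cos\Big[\sqrt\pi\Big(u_p^{v}-e_vu_x^{v}+\sum_{w\sim v}u_x^{w}\Big)\Big], \tag{18}
$$

where $\Sigma_v=X_v$ for $e_v=0$ and $\Sigma_v=Y_v$ for $e_v=1$.

The first factor is exactly the observable measured in the qubit pattern. The remainders commute with all the operators (18), so we may also treat them as classical variables and condition on them. The qubits then remain in a product state. The last bracket has at most five terms. If each is below $\sqrt\pi/10$, the cosine is positive and the recorded bit is the ideal one.

*Stochastic errors.* The qubit states may still contain coherent errors, which we remove by twirling [21]. Let $R_v=X$ for the target $|+\rangle$ and $R_v=(X+Y)/\sqrt2$ for the target $|T\rangle$. At each vertex we draw a random bit. If it equals one, we proceed as though $R_v$ had been applied to the input.

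This requires no quantum operation. After the edges, $R_v$ becomes $R_v\prod_{w\sim v}Z_w$, which changes the signs of outcomes and, at a $|T\rangle$ vertex, exchanges the two bases. The eigenvectors of $R_v$ are $|t\rangle$ and $Z|t\rangle$. Averaging over the bit therefore leaves the target state with a random $Z$ error, and such an error flips the outcome at $v$.

Say that a gadget *fails* if it draws this $Z$ error or if one of its remainders reaches $\sqrt\pi/10$. Given $\xi$, gadgets fail independently, each with probability equal to its error (3). Declare $v$ bad if its own gadget or a neighbouring one fails. Vertices that are not bad behave ideally.

One case needs care. At a $|T\rangle$ vertex for which Eq. (18) contains a large remainder, the flip may depend on the twirling bit through $e_v$. There we hold the bit fixed. Such a vertex is already bad, and (Q) allows it an arbitrary state.

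*Counting faults.* Each vertex is bad with probability at most $4\cdot4\varepsilon=p_*^{46}$. Vertices at mutual distance at least five have neighbourhoods at distance at least three. By (N), they are bad independently. A ball of radius four in $\mathcal G$ has at most $1+3+6+12+24=46$ vertices, so any set $S$ contains at least $|S|/46$ vertices at mutual distance five or more. Hence

$$
\Pr[\text{every vertex of }S\text{ is bad}]\le\big(p_*^{46}\big)^{|S|/46}=p_*^{|S|}. \tag{19}
$$

Statement (Q) now applies. The cluster has at most $N_g$ nodes per vertex of $\mathcal G$, which completes the proof of the theorem. ∎

## VII. Experimental feasibility

No requirement on an individual oscillator grows with the computation. Any non-zero detection efficiency and any finite temperature are allowed, since they enter the threshold only through $\mathcal C$. Only oscillators that share a cavity need distinct frequencies, so $D^2+1$ frequencies suffice. Each cooling cavity couples quadratically to at most one oscillator. The bare quadratic couplings can therefore stay fixed, whereas the single-cavity protocol of Ref. [11] must switch them at every step.

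The theorem is nevertheless an existence result, and the constants produced by the proof are astronomically large. Weak node squeezing is paid for twice: blocks obtain their width from connectivity, and weak leaves are rarely usable.

The cost is polynomial in $1/\varepsilon$ if the squeezing can be chosen node by node. Every block is then a single oscillator. At fixed $\gamma$, Eq. (15) is met by

$$
M\sim\varepsilon^{-1/2},\qquad m\sim\varepsilon^{-2},\qquad L\sim\varepsilon^{-1},\qquad\sigma\sim\varepsilon^{-3},\qquad K\sim\varepsilon^{-9}.
$$

Leaves with $s\ge7K$ have $p_{\rm use}\ge1/2$, as shown in Appendix A. A gadget then needs $O(\varepsilon^{-5/2})$ oscillators and $O(\log(1/\varepsilon))$ decibels of squeezing.

The scope of the result is that of Eq. (5) and the read-out model. We have not treated corrections to the rotating-wave and adiabatic approximations, nor miscalibration of the drives, including the one that cancels the friction. The graph has bounded degree but is not required to be geometrically local.

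## VIII. Conclusions and outlook

Dissipatively stabilised cubic-phase clusters support fault-tolerant universal computation with local Gaussian measurements alone. This holds at every node squeezing and every non-zero cubicity, once the cooperativity exceeds a constant. Two facts make it possible. The oscillating tail of any cubic phase state provides an arbitrarily accurate modular measurement. Local cooling keeps the error of each node bounded, however long the node waits.

The main open problem is quantitative. Better phase estimation, magic-state distillation in place of selection, and topological codes should all reduce the constants. It is also open whether weakly squeezed nodes suffice on a fixed lattice of small degree.

## Appendix A: Accuracy of a leg

*The leaf.* By Eqs. (7) and (8), the relay wavefunction is proportional to $g_\sigma(r)f(r)$, where $f$ is real and satisfies the Airy equation

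$$
f''+k^2f=\frac{r}{3\gamma}f .
$$

Fix the scale of $f$ and the angle $\theta$ by $f(0)=\cos\theta$ and $f'(0)=-k\sin\theta$. Then

$$
f(r)=\cos(kr+\theta)+\frac1{3\gamma k}\int_0^r\sin[k(r-r')]\,r'f(r')\,dr' .
$$

Grönwall's inequality gives

$$
|f(r)-\cos(kr+\theta)|\le e^{r^2/6\gamma k}-1\le\frac{r^2}{6\gamma k}\,e^{r^2/6\sigma^2}, \tag{A1}
$$

where the last step uses $\sigma^2\le\gamma k$. Multiplied by $g_\sigma$, the right-hand side has norm $O(\sigma^2/\gamma k)$.

The function $\chi(r)=\sqrt2\,g_\sigma(r)\cos(kr+\theta)$ has squared norm $1+e^{-k^2\sigma^2}\cos2\theta$. The normalised relay state is therefore within $O(\sigma^2/\gamma k+1/\sigma)$ of $\chi$. The shift from $q$ to $r$ contributes the byproduct $e^{i\ell\sigma^2x}$.

*The relay.* At fixed $x$, the map from relay states to outcome amplitudes is unitary, so it preserves this error. For the state $\chi$, the amplitude of the outcome $z$ is

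$$
\sqrt{\frac\lambda{2\pi}}\int e^{i\lambda r^2/2+ir(x-\lambda z)}\chi(r)\,dr
=e^{i\pi/4}e^{-i(x-\lambda z)^2/2\lambda}\,\big(e^{-ip^2/2\lambda}\chi\big)(z-x/\lambda). \tag{A2}
$$

The prefactor is a byproduct. Put $\tilde g=e^{-ip^2/2\lambda}g_\sigma$ and recall that $k/\lambda=\omega$. Up to a constant phase, the last factor of Eq. (A2) equals

$$
\frac1{\sqrt2}\sum_\pm e^{\pm i(kz+\theta-\omega x)}\;\tilde g(z-x/\lambda\mp\omega). \tag{A3}
$$

Replacing either envelope by $g_\sigma(z)$ costs, in $L^2(dz)$, at most

$$
\frac{\|p^2g_\sigma\|}{2\lambda}+\Big(\frac{|x|}\lambda+\omega\Big)\|pg_\sigma\|=O\!\Big(\frac{1+|x|/k}\sigma\Big).
$$

This leaves $\sqrt2\,g_\sigma(z)\cos(kz+\theta-\omega x)$.

Finally, divide the $z$ axis into cells of length $2\pi/k$, and replace $g_\sigma$ on each cell by its root mean square there. That value is attained in the cell, so the Cauchy–Schwarz inequality bounds the change in $g_\sigma$ by $(2\pi/k)\|g_\sigma'\|=O(1/\sigma)$. The amplitude now factorises into $J_\Theta(x)$ and a normalised, $x$-independent amplitude for the cell index, which plays no further role. This proves Eq. (10).

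*Usable legs at large squeezing.* For $\alpha>0$ we have $(e^{-\alpha p}\psi)(q)=\psi(q+i\alpha)$. The outcome $y$ is the sum of the leaf momentum and the independent relay position. A Gaussian integral then gives

$$
\mathbb E\,e^{-2\alpha y}=\frac{\exp(2\gamma\alpha^3+\alpha^2/s^2+\alpha^2\sigma^2)}{\sqrt{1+6\gamma\alpha s^2}}. \tag{A4}
$$

Apply Markov's inequality with $\alpha=1/(6\gamma K^2)$ at the cut-off $y=3\gamma K^2+3\gamma\ell^2+\ell\sigma^2$. For $s\ge K\ge1$ and $1\le\sigma^2\le\gamma K$, the total exponent is at most $1+\frac3{36}+\frac1{18}+\frac1{108}$. Hence $1-p_{\rm use}\le3.2\,K/s$.

## Appendix B: Mechanical and read-out noise

Here we prove statement (N).

*All noise is a random displacement.* The last three terms of Eq. (5) sum to $h_j(\mathcal D[q_j]+\mathcal D[p_j])$, with $h_j=\Gamma_j(\bar n_j+1)$. They describe independent classical Brownian displacements $d\xi_j^q$ and $d\xi_j^p$, each of variance $h_j\,dt$.

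During read-out, the measured quadrature changes only through these displacements. The averaged current is thus its initial value plus a Gaussian error of variance $h_j\tau/3+1/(4\eta\mu\tau)$. The node is not used again. Whatever $\phi$ is, we may therefore replace its read-out by an isotropic random displacement of that variance, followed by an ideal measurement.

Once the read-out of node $k$ has started, no active $d_j$ contains $q_k$ or $p_k$. All the ideal measurements can consequently be postponed to the end, in their original order. The evolution before them does not depend on any outcome.

*Product structure.* Pass to the frame $E(A)^\dagger\rho E(A)$. There $d_j$ becomes the single-mode operator

$$
d_j=\frac{q_j/s+is\Lambda_j}{\sqrt2},\qquad\Lambda_j=p_j-3\gamma_jq_j^2 .
$$

Mode $j$ is displaced by $d\xi^q_j$ in position and by $d\xi_j^p-\sum_kA_{jk}d\xi_k^q$ in momentum. Given all the displacements, the modes evolve independently.

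We may assume that each initial thermal state has quadrature variance at least $(1+D)^2/2$, since colder oscillators can first be given random Gaussian kicks. The map $(q,p)\mapsto(q,p-Aq)$ has an inverse of norm at most $1+D$. The initial covariance matrix $V$ in the new frame therefore satisfies $V\ge\frac12$.

The initial state in this frame is thus a product of coherent states whose centres are Gaussian with covariance $V-\frac12$. This covariance vanishes between nodes more than two edges apart.

Let $\xi$ collect these centres and all later displacements. Given $\xi$, the final state is a product. The variables acting on the nodes are jointly Gaussian, and they are uncorrelated for nodes at distance three or more. This gives the independence claimed in (N).

*The error of one node.* Averaged over $\xi$, mode $j$ undergoes cooling, position diffusion at a rate $h_q\le h$, and independent momentum diffusion at a rate $h_p\le(1+D)h$. Its occupation

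$$
n=\langle d_j^\dagger d_j\rangle=\tfrac12\big(\langle q^2\rangle/s^2+s^2\langle\Lambda^2\rangle-1\big)
$$

obeys

$$
\dot n=-\kappa_jn+\frac{s^2h_p}2+h_q\Big(\frac1{2s^2}+18\gamma_j^2s^2\langle q^2\rangle-3\gamma_js^2\langle\Lambda\rangle\Big). \tag{B1}
$$

We have $\langle q^2\rangle\le s^2(2n+1)$ and $|\langle\Lambda\rangle|\le(n+1)/s$. With $B$ as in Eq. (16), it follows that

$$
\dot n\le-\kappa_jn+hB(n+1). \tag{B2}
$$

While the cooling is on and $\mathcal C\ge2B$, Eq. (B2) gives $n(t)\le n(0)e^{-\kappa_ct/2}+2B/\mathcal C$. The initial occupations are bounded by a constant $n_0$ independent of $N$, because the degree and the initial variances are bounded. After an initial cooling time $(2/\kappa_c)\ln(1+n_0\mathcal C/B)$, we have $n\le3B/\mathcal C$ for as long as the cooling lasts.

After the cooling of $d_j$ stops, node $j$ and all its neighbours are read out within seven rounds. Each of their quadratures receives a further variance of at most

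$$
\nu=7h\tau+\frac1{4\eta\mu\tau}.
$$

These displacements are equivalent to diffusion for a time $\nu/h$ at rates within the bounds above. By Eq. (B2), they multiply $n+1$ by at most $e^{B\nu}$. Choosing $\tau=(28\eta\mu h)^{-1/2}$ gives $\nu\le\sqrt{7/\mathcal C}$, and so $n\le\zeta$.

Since $\psi_j$ is the vacuum of $d_j$, the infidelity is at most $n$. This proves Eq. (17).

## Appendix C: The qubit pattern

We use the circuit threshold theorem in the following form [22]. There is a constant $p_0>0$ such that every circuit with $W$ locations has an efficiently constructible fault-tolerant version with $O(W\,\mathrm{polylog}(W/\delta))$ locations. It uses fresh qubits, Clifford and $T$ gates, measurements and reliable classical control. Its output is within $\delta$ of the ideal one provided that any $r$ given locations are all faulty with probability at most $p_0^r$. Faulty locations may act arbitrarily.

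The translation into a graph follows Ref. [17]. Implement each $T$ gate by consuming a state $|T\rangle$ and applying a conditional phase gate $S$. Represent each qubit by a path that advances one vertex per round. The path starts in $|+\rangle$ or $|T\rangle$, and all its other vertices start in $|+\rangle$.

Measuring a vertex in $X$ or $Y$ moves the qubit forward and applies $H$ or $HS$, up to a known Pauli operator. Modulo Pauli operators, the products $HS^aHS^bHS^c$ with $a,b,c\in\{0,1\}$ exhaust the six single-qubit Clifford gates. Three rounds therefore implement any classically chosen one, including the identity. An $X$ measurement on the last vertex of a path reads the qubit out.

A controlled-$Z$ gate is an edge between two vertices of the same round, so the degree is at most three. Classically controlled two-qubit gates require no change of graph. Indeed,

$$
\mathrm{CZ}=(S\otimes S)\,\mathrm{CNOT}\,(1\otimes S^\dagger)\,\mathrm{CNOT}
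$$

becomes the identity when the phase gates are omitted. Padding with identities gives every time step of the circuit the same number of rounds.

Each circuit location now consists of at most $c_0$ vertices, with $c_0$ an absolute constant, and each vertex belongs to one location. A flipped outcome is a fault in that location. A wrong state at a $|T\rangle$ vertex is a faulty preparation, because such vertices only begin paths. By a union bound, $r$ given locations all contain a bad vertex with probability at most $(c_0p_*)^r$. Taking $p_*=p_0/c_0$ proves (Q).

## References

[1] R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).

[2] N. C. Menicucci *et al.*, Phys. Rev. Lett. **97**, 110501 (2006); M. Gu *et al.*, Phys. Rev. A **79**, 062318 (2009).

[3] M. Ohliger, K. Kieling and J. Eisert, Phys. Rev. A **82**, 042336 (2010).

[4] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

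[5] N. C. Menicucci, Phys. Rev. Lett. **112**, 120504 (2014).

[6] K. Fukui, A. Tomita, A. Okamoto and K. Fujii, Phys. Rev. X **8**, 021054 (2018); M. V. Larsen *et al.*, arXiv:2101.03014.

[7] T. Matsuura, N. C. Menicucci and H. Yamasaki, arXiv:2410.12365.

[8] T. Douce, D. Markham, E. Kashefi, P. van Loock and G. Ferrini, Phys. Rev. A **99**, 012344 (2019).

[9] N. Budinger, A. Furusawa and P. van Loock, arXiv:2211.09060.

[10] D. Rudolph *et al.*, arXiv:2609.40226.

[11] O. Houhou, D. W. Moore, S. Bose and A. Ferraro, arXiv:1809.09733.

[12] P. McConnell, O. Houhou, M. Brunelli and A. Ferraro, arXiv:2302.03702; N. Yazdi, S. Zippilli and D. Vitali, arXiv:2509.16371.

[13] I. V. Sokolov, arXiv:2004.05642.

[14] D. J. Weigand and B. M. Terhal, arXiv:1709.08580.

[15] B. Q. Baragiola *et al.*, Phys. Rev. Lett. **123**, 200502 (2019).

[16] M. H. Shaw, A. C. Doherty and A. L. Grimsmo, PRX Quantum **5**, 010331 (2024).

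[17] P. Aliferis and D. W. Leung, Phys. Rev. A **73**, 032308 (2006).

[18] D. Jennings, A. Dragan, S. D. Barrett, S. D. Bartlett and T. Rudolph, arXiv:0906.3553.

[19] D. W. Moore, O. Houhou and A. Ferraro, arXiv:1705.11183.

[20] S. D. Bartlett, B. C. Sanders, S. L. Braunstein and K. Nemoto, Phys. Rev. Lett. **88**, 097904 (2002).

[21] S. Bravyi and A. Kitaev, Phys. Rev. A **71**, 022316 (2005).

[22] P. Aliferis, D. Gottesman and J. Preskill, Quantum Inf. Comput. **6**, 97 (2006); D. Gottesman, arXiv:0904.2557.
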